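\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\h{\mathbb{H}}
\newcommand\U{\mathbb{U}}
\newcommand\CC{\mathcal{C}}
\newcommand\Hull{\mathcal{H}}
\newcommand\KK{\mathcal{K}}
\newcommand\eps{\varepsilon}
\newcommand\un{\mathbf{1}}
\newcommand\step[1]{\par\medskip\noindent{\em #1.}\ }
\DeclareMathOperator\E{E}
\DeclareMathOperator\prob{P}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\law{law}
\DeclareMathOperator\Leb{Leb}
\DeclareMathOperator\Dom{Dom}
\allowdisplaybreaks

\title{Pseudo almost automorphic solutions to stochastic equations with large Lipschitz constants and general weights}
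\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semilinear stochastic evolution equation with $\mu$-pseudo almost automorphic coefficients is known to have a solution which is $\mu$-pseudo almost automorphic in distribution, when the Lipschitz constant is small and the weight $\mu$ is comparable to its translates. We show that dissipativity is needed only in the directions which the noise does not reach. Moreover, if the semigroup is compact and the diffusion coefficient has dense range, uniformly in time, then every solution which is bounded in probability is $\mu$-pseudo almost automorphic in distribution, whatever the Lipschitz constant. No Lyapunov function and no strong Feller property are required. We also replace the hypothesis on $\mu$ by a necessary and sufficient one.
\end{abstract}

\section{Introduction}

When the coefficients of a differential equation are recurrent in time up to a perturbation of mean zero, one expects its bounded solutions to have the same structure. For the equation
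\begin{equation}\label{eq:SDE}
dX(t)=AX(t)\,dt+f(t,X(t))\,dt+g(t,X(t))\,dW(t),\quad t\in\R,
\end{equation}
in a Hilbert space, this is the subject of the main theorem of Bedouhene, Challali, Mellah, Raynaud de Fitte and Smaali \cite[Theorem 4.4]{BCMRS}. Their coefficients are $\mu$-pseudo almost automorphic, and they obtain a solution $X=Y+Z$, where $Y$ is almost automorphic in $2$-distribution and the $L^2$ norm of $Z$ has $\mu$-mean zero. They make two restrictive assumptions. The first one is that the semigroup generated by $A$ satisfies $\|S(t)\|\le e^{-\delta t}$, with
\begin{equation}\label{eq:small}
\frac{4K^2}{\delta}\Bigl(\frac1\delta+\operatorname{tr}Q\Bigr)<1,
\end{equation}
where $Q$ is the covariance of $W$, and $K$ is a growth and Lipschitz constant for $f$, $g$ and their almost automorphic parts. The second one is their Condition ({\bf H}): outside a bounded interval, each translate of $\mu$ is dominated by a multiple of $\mu$.

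Our first objective is to dispense with smallness. Condition \eqref{eq:small} makes two solutions driven by the same noise approach each other. We only ask that one solution can be steered towards another by shifting the noise. This is possible if the equation is dissipative in the directions which the noise does not reach. It is also possible, for every Lipschitz constant, if the semigroup is compact and $g(t,x)$ has dense range, uniformly in $t$ but not necessarily in $x$. For all such equations we prove that \emph{every solution which is bounded in probability is $\mu$-pseudo almost automorphic in distribution} (Theorem \ref{theo:main}). This solution is unique in law. It exists, for instance, if $S$ is exponentially stable and the coefficients are bounded (Theorem \ref{theo:exist}). The coefficients need only be $\mu$-pseudo almost automorphic for each fixed $x$.

Our second objective is to determine the weights for which the theorem holds. We give an explicit condition ({\bf M}) which is sufficient for all our results and necessary even under \eqref{eq:small} (Theorem \ref{theo:nec}). It is strictly weaker than ({\bf H}), and even than translation invariance of the space of $\mu$-ergodic functions.

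Two counterexamples show the limits of these results. With neither contraction nor an assumption on the noise, the theorem is false, even for bounded coefficients in dimension one. Furthermore, without contraction the bounded solution need not be a function of $W$. We therefore work with solutions in the probabilistically weak sense, and we construct $Y$ on an extension of the probability space. In the contractive case, $X$ and $Y$ are driven by the given Wiener process, as in \cite{BCMRS}.

\paragraph{Historical comments}
Almost periodicity in distribution for \eqref{eq:SDE} goes back to Da Prato and Tudor \cite{DT}. General recurrence properties were studied by Cheban and Liu \cite{ChebanLiu} for small Lipschitz constants, and by Cheng and Liu \cite{ChengLiu} for monotone equations. The theorem of \cite{BCMRS} has counterparts for Stepanov coefficients \cite{BCMRS2}, for mean field equations \cite{DDMM}, for pseudo almost periodicity with respect to the Wiener shift \cite{ChenDing}, and in Besicovitch's sense \cite{LiCao}. As far as we know, the results on ergodic perturbations all rely on contraction. Sufficient conditions for weighted ergodic spaces to be stable under convolution can be found in \cite{BCE,CPS}.

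For noncontractive equations, Feng, Qu and Zhao \cite{FQZ} and Z.~Liu and D.~Lu \cite{LiuLu} obtain unique entrance laws from a Lyapunov function and a Doeblin condition. Closest to our setting is the work of R.~Liu, K.~Lu, Shi and Wang \cite{LLSW}, who prove exponential mixing for nonautonomous stochastic partial differential equations from a Lyapunov structure and a generalized coupling. We assume no Lyapunov structure, and we obtain no rate.

The idea of steering by a Girsanov shift is that of generalized couplings \cite{HMS,KS,BKS}. We combine it with a classical covering argument (F.~Riesz, Pliss) and with a martingale argument familiar from Liouville theorems for random walks. The construction of $Y$ block by block is modelled on Ornstein's treatment of very weak Bernoulli processes \cite{Ornstein}. Deducing recurrence from uniqueness on the hull is the method of Favard and Shcherbakov, see \cite{ChebanLiu}.

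\paragraph{Organization of the paper}
Section \ref{sec:weights} contains the definitions and the study of Condition ({\bf M}). In Section \ref{sec:stab}, we introduce stabilizable equations, we show that they forget their initial condition, and we couple their solutions with those of a perturbed equation. The main theorem and the counterexamples are in Section \ref{sec:main}.

\section{Weighted pseudo almost automorphy and admissible weights}\label{sec:weights}

\subsection{Notations and definitions}

Throughout, $\mu$ is a locally finite Borel measure on $\R$ with infinite mass, and $m(r)=\mu([-r,r])$. We call a bounded Borel function $h\ge0$ \emph{negligible} if its mean $m(r)^{-1}\int_{[-r,r]}h\,d\mu$ tends to $0$ as $r\to\infty$. Sums and positive powers of negligible functions are negligible, and so are bounded functions which tend to $0$ at infinity. A continuous function is \emph{$\mu$-ergodic} if its norm is negligible.

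A continuous mapping $\phi$ from $\R$ to a metrizable space is \emph{almost automorphic} if each real sequence has a subsequence $(s_n)$ such that $\widehat\phi(t)=\lim\phi(t+s_n)$ exists and $\widehat\phi(t-s_n)\to\phi(t)$, for all $t$. Its range is then relatively compact. A \emph{$\mu$-pseudo almost automorphic} function is the sum of an almost automorphic function and a $\mu$-ergodic one.

Let $\h$ and $\U$ be separable real Hilbert spaces, and let $L_2$ be the space of Hilbert--Schmidt operators from $\U$ to $\h$. The space $C(\R,\h)$ carries the topology of local uniform convergence, and $|\xi|_{s,t}=\sup_{s\le r\le t}\|\xi(r)\|$.

The following notions come from \cite{BCMRS}. Let $p\ge0$. A continuous process $Y$ is \emph{almost automorphic in $p$-distribution} if $t\mapsto\law Y(t+\cdot)$ is almost automorphic for the weak topology of laws on $C(\R,\h)$ and, when $p>0$, the family $(\|Y(t)\|^p)_{t\in\R}$ is uniformly integrable. A process is \emph{$\mu$-pseudo almost automorphic in $p$-distribution} if it equals $Y+Z$, with $Y$ as above and $Z:\R\to L^p(\Omega,\h)$ $\mu$-ergodic. For $p=0$, the role of the norm is played by $\E(\|Z(t)\|\wedge1)$, and we say ``in distribution''.

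\subsection{A condition on the weight}

Set $J_\ell h(t)=\int_{t-\ell}^th(s)\,ds$ and $J=J_1$. Let $\rho$ be the density of the absolutely continuous part of $\mu$. We partition $\R$ into the bounded sets
$$I_0=\{s:m(|s|)<2\},\qquad I_j=\{s:2^j\le m(|s|)<2^{j+1}\},\quad j\ge1,$$
and, when $m(r)>0$, we put
$$w_r(s)=\frac{\mu([s,s+1]\cap[-r,r])}{m(r)},\qquad q_{r,j}=\int_{I_j}w_r(s)\,ds.$$
Our condition is
\begin{itemize}
\item[({\bf M})] $\displaystyle\lim_{L\to\infty}\limsup_{r\to\infty}\sum_{j\ge0}\int_{I_j}\bigl(w_r(s)-L2^{-j}q_{r,j}\,\rho(s)\bigr)^+ds=0.$
\end{itemize}

\begin{lemma}\label{lem:M}
The following properties are equivalent.
\begin{enumerate}[\rm(a)]
\item Condition {\rm({\bf M})} holds.
\item $Jh$ is negligible for every negligible $h$.
\item $Jh$ is negligible for every continuous negligible $h$.
\end{enumerate}
They imply that $J_\ell h$ is negligible for all $\ell>0$ and all negligible $h$.
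\end{lemma}

\begin{proof}
The set $I_0\cup\dots\cup I_j$ is the union of the intervals $[-r,r]$ with $m(r)<2^{j+1}$. It follows that $h$ is negligible if and only if $\eta_j:=2^{-j}\int_{I_j}h\,d\mu$ tends to $0$. By Fubini's theorem, the mean of $Jh$ on $[-r,r]$ is $\int hw_r\,ds$. Moreover $\sum_jq_{r,j}=1$, and $q_{r,j}\to0$ as $r\to\infty$ for each $j$.

Let $\Sigma(L,r)$ be the sum in ({\bf M}). We have
$$\int hw_r\,ds\le L\sum_jq_{r,j}\eta_j+\|h\|_\infty\Sigma(L,r),$$
so (a) implies (b). If (a) fails, there are $\eta>0$ and $r_n\to\infty$ with $\Sigma(2^n,r_n)>\eta$. Let $N$ be a Lebesgue null Borel set carrying the singular part of $\mu$, and let
$$B_n=\bigcup_j\{s\in I_j\setminus N:w_{r_n}(s)>2^{n-j}q_{r_n,j}\,\rho(s)\}.$$
Then $\int_{B_n}w_{r_n}>\eta$ and $\mu(B_n\cap I_j)\le2^{j-n}$. Each $B_n$ is bounded, so it meets finitely many $I_j$. Hence the indicator $h$ of $\bigcup_nB_n$ is negligible, while $Jh$ is not. Thus (b) implies (a).

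Assume (c), and let $h$ be negligible. Lusin's theorem gives a bounded continuous $h'\ge0$ with $\int|h-h'|\,d(\mu+\Leb)<\infty$. Then $h'$ is negligible and $J|h-h'|$ tends to $0$ at infinity, which gives (b). The converse is trivial.

Finally, the iterate $J^{n+1}$ is the convolution with a kernel which is continuous and positive on $[1,n]$. Therefore $J_nh\le Jh+C_nJ^{n+1}h$.
\end{proof}

\begin{example}\label{ex:weights}
If the $\mu$-ergodic functions form a translation invariant space, then (c) holds by dominated convergence. This is the case under ({\bf H}) \cite[Theorem 3.5]{BCE}.

Now let $\mu$ have density $0$ on $(-\infty,0)$ and $e^{t-n^2}$ on $[n^2,(n+1)^2)$, $n\ge0$. Then $\mu([s,s+1])\le e\rho(s)$ for $s\ge0$, which gives (b). However, the indicator of $\bigcup_n[n^2,n^2+1]$ is negligible and that of $\bigcup_n[n^2-1,n^2]$ is not. The same is true with continuous bumps in place of indicators, so translation invariance fails.

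A singular measure never satisfies ({\bf M}).
\end{example}

\subsection{Pseudo almost automorphic coefficients}

Fix an arbitrary $K>0$. Let $\CC$ be the set of Borel mappings $F=(f,g):\R\times\h\to\h\times L_2$ such that, for all $t,x,y$,
\begin{equation}\label{eq:lip}
\|F(t,0)\|\le K,\qquad\|F(t,x)-F(t,y)\|\le K\|x-y\|,
\end{equation}
where $\|F\|=\|f\|+\|g\|$. We write $F_n\to F$ if $F_n(\cdot,x)\to F(\cdot,x)$ in $L^1_{\rm loc}$ for each $x$. It suffices to check this on a countable dense set, so this convergence is metrizable, once mappings which agree for almost every $t$ are identified. We set $F^\tau=F(\tau+\cdot,\cdot)$. The \emph{hull} $\Hull(F)$ is the closure of $\{F^\tau:\tau\in\R\}$ in $\CC$.

\begin{lemma}\label{lem:hull}
Assume {\rm({\bf M})}. Let $F=F_1+F_2\in\CC$, where $F_1(\cdot,x)$ is almost automorphic and $F_2(\cdot,x)$ is $\mu$-ergodic for each $x$. Then $F_1\in\Hull(F)$, and $\tau\mapsto F_1^\tau$ is an almost automorphic mapping from $\R$ to $\Hull(F_1)\subset\Hull(F)$.
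\end{lemma}

\begin{proof}
Let $D=\{x_1,x_2,\dots\}\subset\h$ and $h_n=\sum_{i\le n}\|F_2(\cdot,x_i)\|$. Since $J_{2n}h_n$ is negligible, there is $s_n$ with $\int_{s_n-n}^{s_n+n}h_n\le1/n$. After a diagonal extraction, $F_1(t+s_n,x)\to\widehat F(t,x)$ and $\widehat F(t-s_n,x)\to F_1(t,x)$ for $t\in\R$ and $x\in D$. Thus $F^{s_n}\to\widehat F$ and $\widehat F^{-s_n}\to F_1$ in the metrizable space $(L^1_{\rm loc})^D$, so $F_1$ is a limit of translates of $F$ in that space.

Taking $D\supset\{0,x,y\}$, we see that $F_1$ satisfies \eqref{eq:lip} for almost all $t$, hence for all $t$ by continuity. Taking $D$ dense, we get $F_1\in\Hull(F)$. The same extraction applies to an arbitrary sequence, and the limits extend from a dense $D$ to $\h$ by \eqref{eq:lip}. This gives the last assertion.
\end{proof}

\begin{remark}\label{rem:vanish}
The same argument shows that an almost automorphic function $\phi\ge0$ vanishes identically if $\int_{s_n-n}^{s_n+n}\phi\to0$ for some sequence $(s_n)$.
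\end{remark}

\section{Stabilizable stochastic equations}\label{sec:stab}

\subsection{Solutions and controls}

From now on, $A$ generates a $C_0$-semigroup $S$ on $\h$, which need not be stable, and $W$ is a two-sided cylindrical Wiener process on $\U$. The equation of \cite{BCMRS} is recovered by taking $gQ^{1/2}$ as diffusion coefficient. We call $S$ \emph{compact} if $S(t)$ is compact for all $t>0$.

For $F=(f,g)\in\CC$, we denote Equation \eqref{eq:SDE} by $(E_F)$. A \emph{solution} on an interval is a continuous adapted process, on some stochastic basis carrying $W$, such that, for all $s\le t$ in that interval,
$$X(t)=S(t-s)X(s)+\int_s^tS(t-r)f(r,X(r))\,dr+\int_s^tS(t-r)g(r,X(r))\,dW(r).$$
A \emph{bounded solution} is a solution on $\R$ which is bounded in probability, that is, $\sup_t\prob(\|X(t)\|\ge R)\to0$ as $R\to\infty$.

There is a unique solution $X^{s,x}=X_F^{s,x}$ starting from $x$ at time $s$, and all solutions are Markov processes with the same Feller transition kernels $P_{s,t}$ \cite[Chapters 7 and 9]{DZ}. By Kolmogorov's theorem, applied jointly to $X$ and the increments of $W$, the laws of solutions on $\R$ correspond bijectively to the \emph{entrance laws}. These are the families $(\nu_t)_{t\in\R}$ of probability measures such that $\nu_sP_{s,t}=\nu_t$.

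A \emph{control} on $[s,t]$ is a $\U$-valued process $u$, progressively measurable for the filtration of the increments of $W$ after $s$, such that
$$\|u\|_*:=\operatorname*{ess\,sup}_\Omega\Bigl(\int_s^t\|u(r)\|^2dr\Bigr)^{1/2}<\infty.$$
We denote by $X^{s,x,u}$ the solution starting from $x$ at time $s$ when $dW$ is replaced by $dW+u\,dt$.

\begin{lemma}\label{lem:basic}
Let $T,M>0$ and $p\ge1$. There is a constant $C$, depending only on $S,K,T,M,p$, such that, for $F,F'\in\CC$, $s\le t\le s+T$ and $\|u\|_*\le M$,
\begin{gather}
\E|X^{s,x}|_{s,t}^p\le C(1+\|x\|)^p,\qquad\E|X^{s,x,u}-X^{s,y,u}|_{s,t}^p\le C\|x-y\|^p,\label{eq:b1}\\
\E|X^{s,x,u}-X^{s,x}|_{s,t}^p\le C(1+\|x\|)^p\|u\|_*^p,\label{eq:b2}\\
\E|X_F^{s,x}-X_{F'}^{s,x}|_{s,t}^4\le C\E\int_s^t\|(F-F')(r,X_{F'}^{s,x}(r))\|^4dr.\label{eq:b3}
\end{gather}
Moreover, for every control $u$ and every bounded Borel function $\psi$ on $C([s,t],\h)$,
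\begin{equation}\label{eq:girs}
|\E\psi(X^{s,x,u})-\E\psi(X^{s,x})|^2\le\bigl(e^{\|u\|_*^2}-1\bigr)\Var\psi(X^{s,x}).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $p>2$. The first estimates follow from Gronwall's lemma, together with the maximal inequality
$$\E\Bigl|\int_s^\cdot S(\cdot-r)\Phi(r)\,dW(r)\Bigr|_{s,t}^p\le C\E\int_s^t\|\Phi(r)\|^pdr$$
of \cite[Chapter 7]{DZ} and the bound $\int\|\Phi u\|\le\|u\|_*(\int\|\Phi\|^2)^{1/2}$.

Let $G=\exp(-\int\langle u,dW\rangle-\frac12\int\|u\|^2)$. By Girsanov's theorem, $X^{s,x,u}$ has under $G\cdot\prob$ the law of $X^{s,x}$. The difference in \eqref{eq:girs} is the covariance of $G^{-1}$ and $\psi(X^{s,x,u})$ under this measure. The variance of $G^{-1}$ under this measure is $\E G^{-1}-1\le e^{\|u\|_*^2}-1$.
\end{proof}

We note three consequences. First, iterating \eqref{eq:b1} gives $c_0>0$ such that
\begin{equation}\label{eq:c0}
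\E\|X^{s,x}(s+T)-X^{s,y}(s+T)\|\le e^{c_0T}\|x-y\|\quad\text{for all }T\ge1.
\end{equation}
Second, if $F_n\to F$, then $\int_s^t\|(F_n-F)(r,\xi(r))\|^4dr\to0$ for each continuous path $\xi$, because $\xi([s,t])$ is compact. By \eqref{eq:b1} and \eqref{eq:b3}, the solution $X_F^{s,x}$ depends continuously on $(F,x)$. Hence the law of a solution on $[s,\infty)$ depends continuously on $F$ and on the initial law. We call this \emph{continuous dependence}.

Third, if $S$ is compact and $X$ is a bounded solution, then $(X(t))_{t\in\R}$ is tight. Indeed, $(S(h)X(t-h))_t$ is tight for each $h>0$, and $X(t)-S(h)X(t-h)\to0$ in probability as $h\to0$, uniformly in $t$.

\subsection{Two classes of stabilizable equations}

We say that $F\in\CC$ is \emph{stabilizable} if there is $c>0$ with the following property.
\begin{itemize}
\item[({\bf St})] For every $R>0$ and every sufficiently large $T$ (depending on $R$), there is $\Lambda$ such that, for all $s\in\R$ and $\|x\|,\|y\|\le R$, some control $u$ on $[s,s+T]$ satisfies
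$$\|u\|_*\le\Lambda\|x-y\|,\qquad\E\|X^{s,x}(s+T)-X^{s,y,u}(s+T)\|\le e^{-cT}\|x-y\|.$$
\end{itemize}
Nothing is required of the growth of $\Lambda$. An equation whose solutions contract exponentially in mean, uniformly in $s$, is stabilizable with $u=0$. We are interested in the two conditions below.
\begin{itemize}
\item[({\bf D})] There is $c>0$ such that, for every $R$, there is $\lambda\ge0$ with
\begin{multline*}
2\langle Az,z\rangle+2\langle f(t,x)-f(t,y),z\rangle+\|g(t,x)-g(t,y)\|^2\\
\le-4c\|z\|^2+2\lambda\|g(t,y)^*z\|^2
\end{multline*}
whenever $t\in\R$, $\|x\|,\|y\|\le R$ and $z=x-y\in\Dom A$.
\item[({\bf N})] There are a Borel set $\Theta\subset\R$ and $T_0>0$ with $\inf_s\Leb(\Theta\cap[s,s+T_0])>0$ such that, for all $x,z\in\h$,
$$\lim_{M\to\infty}\ \sup_{t\in\Theta}\ \inf_{\|v\|\le M}\|g(t,x)v-z\|=0.$$
\end{itemize}
If $g$ does not depend on $t$, Condition ({\bf N}) says exactly that each $g(x)$ has dense range. It then also holds for $\sigma(t)g(x)$, where $\sigma\not\equiv0$ is any scalar almost automorphic function: apply Remark \ref{rem:vanish} to $(|\sigma|-\eps)^+$. By compactness, it holds as well if $g$ is continuous, periodic in $t$, and has dense range at each point.

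\begin{proposition}\label{prop:stab}
A mapping $F\in\CC$ is stabilizable if it satisfies {\rm({\bf D})}, or if $S$ is compact and $F$ satisfies {\rm({\bf N})}.
\end{proposition}

\begin{proof}
Fix $R$ and $T$. Let $\|x\|,\|y\|\le R$, $d=\|x-y\|>0$ and $X=X^{s,x}$. In both cases, we define a controlled process $V$ starting from $y$ by a feedback which is Lipschitz on bounded sets in $(X,V)$, and we switch the feedback off at a stopping time $\tau\le s+T$. Put $z=X-V$. Applying \eqref{eq:b1} after $\tau$, we get
\begin{equation}\label{eq:off}
\E\bigl(\|z(s+T)\|\un_{\tau<s+T}\bigr)\le C\prob(\tau<s+T)^{1/2}\bigl(\E\|z(\tau)\|^2\bigr)^{1/2},
\end{equation}
where $C$ does not depend on the feedback.

\step{First case}
Let $N>R+1$, and let $\tau$ be the first time at which $\|X\|\ge N$ or $\|z\|\ge Nd$, truncated at $s+T$. Up to $\tau$ we use $u=\lambda g(t,V)^*z$. For large $n$, put $z_n=n(n-A)^{-1}z$. Up to $\tau$, the processes $V$ and $V+z_n$ stay in a ball whose radius depends only on $S,R,N$, and we take for $\lambda$ the constant of ({\bf D}) for this ball. Then $\|u\|_*\le\Lambda d$, with $\Lambda$ independent of $s,x,y$.

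The process $z_n$ is an It\^o process with values in $\Dom A$. We apply It\^o's formula to $e^{4c(t-s)}\|z_n\|^2$, we bound $\langle Az_n,z_n\rangle$ by ({\bf D}) for the pair $(V+z_n,V)$, and we let $n\to\infty$ by dominated convergence. The feedback contributes $-2\lambda\|g(t,V)^*z\|^2$, so that
$$\E\bigl(e^{4c(\tau-s)}\|z(\tau)\|^2\bigr)\le d^2.$$
With \eqref{eq:b1}, this gives $\prob(\tau<s+T)\le C/N^2$. By \eqref{eq:off}, $\E\|z(s+T)\|\le(e^{-2cT}+C/N)d$, with $C$ independent of $N$. It remains to take $N$ large.

\step{Second case}
Let $T\ge T_0$, and let $\theta_0>0$ be the infimum in ({\bf N}). We use the regularized inverse which is customary in approximate controllability. For $\alpha>0$, put $B_\alpha=\alpha(\alpha+gg^*)^{-1}$, a function of $(t,y)$. Then $0\le B_\alpha\le1$, and $B_\alpha g$ has operator norm at most $\sqrt\alpha$. For every compact $\KK\subset\h$,
\begin{equation}\label{eq:B}
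\lim_{\alpha\to0}\sup\{\|B_\alpha(t,y)z\|:t\in\Theta,\ y,z\in\KK\}=0.
\end{equation}
Indeed, if $\|g(t,y)v-z\|\le\eps$ and $\|v\|\le M$, then $\|B_\alpha(t,y')z'\|\le3\eps+\sqrt\alpha M$ whenever $\|y'-y\|\le\eps/(KM)$ and $\|z'-z\|\le\eps$. Finitely many such neighbourhoods cover $\KK^2$.

Consider first, on the whole of $[s,s+T]$, the feedback
$$u=\lambda\alpha^{-1}\un_\Theta(t)\,g(t,V)^*B_\alpha(t,V)z.$$
It satisfies $\|u\|\le\lambda\alpha^{-1/2}\|z\|$ and $g(t,V)u=\lambda\un_\Theta(1-B_\alpha)z$. Hence $V$ does not explode, and $\E|z|_{s,s+T}^4\le C_\lambda d^4$, with $C_\lambda$ independent of $\alpha$. Multiplication of $z$ by $\exp(\lambda\Leb(\Theta\cap[s,t]))$ removes the term $-\lambda\un_\Theta z$ from its equation. It\^o's isometry and Gronwall's lemma then give
\begin{equation}\label{eq:res}
\E\|z(s+T)\|^2\le Ce^{-2\lambda\theta_0}d^2+C\lambda^2\int_s^{s+T}\un_\Theta(t)\E\|B_\alpha(t,V(t))z(t)\|^2dt,
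\end{equation}
with $C$ independent of $\lambda$ and $\alpha$. Fix $\lambda$ such that $Ce^{-2\lambda\theta_0}\le e^{-2T}/8$.

Let $\zeta$ be $V$ or $z/d$. Uniformly in $\alpha,s,x,y$, the process $\zeta$ is bounded in $L^4$ and satisfies $\E\|\zeta(t)-S(h)\zeta(t-h)\|^2\le Ch$. As $S(h)$ is compact, the family of all the variables $\zeta(s+r)$ is tight for each fixed $r\in(0,T]$. By \eqref{eq:B} and dominated convergence, the integral in \eqref{eq:res}, divided by $d^2$, tends to $0$ with $\alpha$, uniformly in $s,x,y$. We can thus fix $\alpha$ such that $\E\|z(s+T)\|\le e^{-T}d/2$.

Finally, we switch the feedback off when $\|z\|$ reaches $Nd$. Then $\|u\|_*\le\lambda(T/\alpha)^{1/2}Nd$, and by \eqref{eq:off} the last expectation increases by at most $Cd/N$. For $N$ large, we get ({\bf St}) with $c=1$.
\end{proof}

\begin{example}
(a) Let $A$ be self-adjoint with compact resolvent, and let $\pi$ be the projection on the finitely many modes with eigenvalue at least $-(K+K^2)$. Then ({\bf D}) holds if $\|g(t,y)^*z\|\ge c_R\|\pi z\|$ for $\|y\|\le R$, with $c_R>0$. A noise of finite rank is therefore enough.

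(b) Consider $dq=p\,dt$, $dp=b(t,q,p)\,dt+\sigma(t,q,p)\,dW$ in $\R^{2n}$. Assume that $b,\sigma$ satisfy \eqref{eq:lip}, and that $\sigma\sigma^*$ is positive definite, uniformly in $t$ and locally uniformly in $(q,p)$. In the variables $(Nq,Nq+p)$, the left hand side of ({\bf D}) is at most $(C-2N)\|z\|^2+4N\|z_2\|^2$, where $z=(z_1,z_2)$ and $C$ does not depend on $N\ge1$. As $g^*z=\sigma^*z_2$, Condition ({\bf D}) holds for large $N$.

(c) In $\ell^2$, let $Ae_k=-k^2e_k$, $ge_k=e^{-k^3}e_k$ and $f=0$. Then $S$ is compact and ({\bf N}) holds. By the Cameron--Martin theorem, $P_{s,t}(x,\cdot)$ and $P_{s,t}(0,\cdot)$ are mutually singular for all $t>s$ whenever $x$ is a nonzero multiple of $\sum_ke_k/k$. So neither the strong Feller property nor a Doeblin condition is available.
\end{example}

\subsection{Loss of memory}

For $a\le a'\le b$, let $D_{a,a',b}(x,y)$ be the infimum of $\E(|\xi-\zeta|_{a',b}\wedge1)$ over all couplings $(\xi,\zeta)$ of $X^{a,x}$ and $X^{a,y}$. By the Kantorovich--Rubinstein theorem \cite[Chapter 5]{Villani}, it is the supremum of $|\E\varphi(X^{a,x})-\E\varphi(X^{a,y})|$ over the $1$-Lipschitz functions $\varphi:C([a',b],\h)\to[0,1]$. The essential point in the next result is that $C_0$ does not depend on $R$.

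\begin{proposition}\label{prop:memory}
Let $F$ be stabilizable. There is a constant $C_0$ and, for all $R,\eps>0$, a length $\ell(R,\eps)$ with the following property. Let $\widehat F\in\Hull(F)$ and $a+\ell(R,\eps)\le a'\le b$. Let $X,X'$ be solutions to $(E_{\widehat F})$ on $[a,b]$, and let $\pi$ be any coupling of the laws of $X(a)$ and $X'(a)$. Then, with $D$ computed for $\widehat F$,
$$\int D_{a,a',b}\,d\pi\le\eps+C_0\frac{b-a}{a'-a}\sup_{a\le t\le b}\prob(\|X(t)\|\ge R)+\sup_{a\le t\le a'}\prob(\|X'(t)\|\ge R).$$
\end{proposition}

\begin{proof}
We begin with $\widehat F=F$. By \eqref{eq:b1}, the control given by ({\bf St}) for a pair $x\ne y$ serves in a neighbourhood of this pair, with $c/2$ and $2\Lambda$ in place of $c$ and $\Lambda$. Since $\h$ is separable, we may assume, after renaming the constants, that for fixed $s,R,T$ the control is a Borel function of $(x,y)$ with countably many values.

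Take $T\ge1$ and $\Lambda$ from ({\bf St}) for the radius $R+1$. Let $\beta=c/(2c+2c_0)$, with $c_0$ as in \eqref{eq:c0}, so that $\beta c_0-(1-\beta)c=-c/2$. Put $t_k=a+kT$. Let $n$ and $N$ be the largest integers with $t_n\le b$ and $t_N\le a'$. Fix a test function $\varphi$ as above, and set $v_k(x)=\E\varphi(X^{t_k,x})$ for $0\le k\le N$.

\step{First step}
Call an index $k\in\{0,\dots,n\}$ \emph{bad} for a path $\xi$ if, for some $j\in\{k+1,\dots,n\}$,
$$\#\{i:k\le i<j,\ \|\xi(t_i)\|\ge R\}>\beta(j-k).$$
Take the smallest bad index with such an interval $[k,j)$, then the smallest bad index not yet covered, and so on. These intervals are disjoint and cover the bad indices. Hence
\begin{equation}\label{eq:count}
\#\{\text{bad indices}\}\le\beta^{-1}\#\{0\le i\le n:\|\xi(t_i)\|\ge R\}.
\end{equation}
Let $p_k(x)$ be the probability that $k$ is bad for $X^{t_k,x}$.

\step{Second step}
We show that there is $r>0$, depending on $R$ and $\eps$ but not on $a,a',b,k,\varphi$, such that
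\begin{equation}\label{eq:local}
\|x-y\|\le r\ \Longrightarrow\ |v_k(x)-v_k(y)|\le3\eps+p_k(x).
\end{equation}
Let $\eta\in(0,1]$, $r=\eps\eta$ and $\eta_i=\eta e^{-cT(i-k)/2}$. Write $\xi=X^{t_k,x}$. We construct a controlled process $V$ starting from $y$, successively on the intervals $[t_i,t_{i+1}]$, $k\le i\le n$. Put $d_i=\|\xi(t_i)-V(t_i)\|$. If $\|\xi(t_i)\|<R$ and $d_i\le\eta_i$, we use the control of ({\bf St}) for the pair $(\xi(t_i),V(t_i))$, and we set $\lambda_i=e^{-cT}$. Otherwise we use no control, and we set $\lambda_i=e^{c_0T}$. The resulting control satisfies $\|u\|_*^2\le\Lambda^2\sum_{i\ge k}\eta_i^2$.

The sequence $M_j=d_j/(\lambda_k\cdots\lambda_{j-1})$ is a nonnegative supermartingale with $M_k\le\eps\eta$. So the event
$$\Omega_0=\{\max_jM_j\le\eta\}\cap\{k\text{ is not bad for }\xi\}$$
has probability at least $1-\eps-p_k(x)$. On $\Omega_0$, we have $d_j\le\eta_j$ for all $k\le j\le n$. Indeed, if this holds before $j$, then at most $\beta(j-k)$ of the preceding steps are uncontrolled, whence $d_j\le\eta\lambda_k\cdots\lambda_{j-1}\le\eta_j$.

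By \eqref{eq:b1} and \eqref{eq:b2}, $\E(\un_{d_i\le\eta_i}|\xi-V|_{t_i,t_{i+1}})\le C\eta_i$, where $C$ depends on $R$ but not on $\eta$. Summing over $i$, we get
$$\E(|\xi-V|_{t_k,b}\wedge1)\le\eps+p_k(x)+C'\eta.$$
By \eqref{eq:girs}, $|\E\varphi(V)-v_k(y)|\le C''\eta$. Choosing $\eta$ small gives \eqref{eq:local}.

\step{Third step}
Choose an integer $l$ such that $2Re^{-clT}\le\eps r$ and ({\bf St}) holds for the radius $R$ and the time $lT$. For $k\le N-l$, set
$$\sigma_k(y)^2=\Var v_{k+l}\bigl(X^{t_k,y}(t_{k+l})\bigr).$$
Let $\|x\|,\|y\|<R$, and let $u$ be the corresponding control on $[t_k,t_{k+l}]$. With probability at least $1-\eps$, the processes $X^{t_k,x}$ and $X^{t_k,y,u}$ are within distance $r$ at time $t_{k+l}$. We have $v_k=P_{t_k,t_{k+l}}v_{k+l}$. So \eqref{eq:local} at the index $k+l$, together with \eqref{eq:girs}, yields
\begin{equation}\label{eq:global}
|v_k(x)-v_k(y)|\le4\eps+P_{t_k,t_{k+l}}p_{k+l}(x)+C_1\sigma_k(y),
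\end{equation}
with $C_1=C_1(R,\eps)$.

Now let $x,y$ be arbitrary, and put $\xi_k=X^{a,x}(t_k)$, $\zeta_k=X^{a,y}(t_k)$. The sequences $v_k(\xi_k)$ and $v_k(\zeta_k)$ are martingales with values in $[0,1]$. In particular,
$$\sum_{k=0}^{N-l}\E\sigma_k(\zeta_k)^2=\sum_{k=0}^{N-l}\bigl(\E v_{k+l}(\zeta_{k+l})^2-\E v_k(\zeta_k)^2\bigr)\le l.$$
We apply \eqref{eq:global} to $(\xi_k,\zeta_k)$ when both have norm less than $R$, and we use the bound $1$ otherwise. We take expectations and average over the $N'=N-l+1$ values of $k$. With \eqref{eq:count}, we obtain
\begin{multline}\label{eq:point}
|v_0(x)-v_0(y)|\le4\eps+C_1\sqrt{\frac l{N'}}+\frac{1+\beta^{-1}}{N'}\sum_{k=0}^n\prob(\|\xi_k\|\ge R)\\
+\frac1{N'}\sum_{k=0}^{N-l}\prob(\|\zeta_k\|\ge R).
\end{multline}

This inequality holds with the same constants for all translates of $F$. It extends to $\Hull(F)$ by continuous dependence, because the set $\{\|\cdot\|\ge R\}$ is closed. If $a'-a$ is large enough, then $C_1\sqrt{l/N'}\le\eps$ and $(n+1)/N'\le4(b-a)/(a'-a)$. Taking the supremum over $\varphi$ in \eqref{eq:point} and integrating with respect to $\pi$, we get the result with $C_0=4(1+\beta^{-1})$ and $5\eps$ in place of $\eps$.
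\end{proof}

\subsection{Coupling with a perturbed equation}

We now build a single coupling on the whole line. It is renewed on successive blocks, and it may be poor at the beginning of each block. As $\mu$ could be concentrated there, we choose the blocks at random.

\begin{proposition}\label{prop:coupling}
Assume {\rm({\bf M})}. Let $F,F'\in\CC$, with $F$ stabilizable and $\|(F-F')(\cdot,x)\|$ negligible for each $x$. Let $X$ be a bounded solution to $(E_F)$, and let $Y$ be a solution to $(E_{F'})$ such that $(Y(t))_{t\in\R}$ is tight. Then $X$ and $Y$ have a coupling $(\xi,\zeta)$ such that $t\mapsto\E(\|\xi(t)-\zeta(t)\|\wedge1)$ is negligible.
\end{proposition}

\begin{proof}
{\em First step.}
Let $X_a$ be the solution to $(E_F)$ which starts from $Y(a)$ at time $a$ and is driven by the same noise as $Y$. Put
$$e_n(t)=\max\bigl\{\E(|X_a-Y|_{a,t}\wedge1):a\in\Z,\ t-3n\le a\le t\bigr\}.$$
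We claim that $e_n$ is negligible. By \eqref{eq:b3}, each term of this maximum is at most
$$\prob(\|Y(a)\|\ge R)+C\Bigl(\int_a^t\E\bigl(\un_{\|Y(a)\|<R}\|(F-F')(r,Y(r))\|^4\bigr)dr\Bigr)^{1/4}.$$
Choose $R$ so that the first term is uniformly small. By tightness and \eqref{eq:b1} with $p=8$, there is a compact set $\KK$ such that the contribution of $\{Y(r)\notin\KK\}$ is uniformly small. On $\KK$, we use \eqref{eq:lip} and a fine finite net $(y_i)$. For each $\eps>0$, we get in this way $e_n\le\eps+C(J_{3n}h)^{1/4}$, where $h=\sum_i\|(F-F')(\cdot,y_i)\|^4$. The claim follows from Lemma \ref{lem:M}.

\step{Second step}
Choose $R_j$ such that $\prob(\|X(t)\|\ge R_j)$ and $\prob(\|Y(t)\|\ge R_j-1)$ are at most $j^{-2}$ for all $t$. Fix a positive integer $n_*\ge\ell(R_1,1)$. For $n\ge n_*$, let $j(n)$ be the largest $j\le n$ such that $n/j\ge\ell(R_j,1/j)$. Then $j(n)\to\infty$.

Let $a\in\Z$, $n\le b-a\le3n$, $j=j(n)$ and $a'=a+n/j$. We show that any coupling $(\xi,\zeta)$ of $X$ and $Y$ on $(-\infty,a]$ extends to a coupling on $(-\infty,b]$ such that
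\begin{equation}\label{eq:block}
\E(\|\xi(t)-\zeta(t)\|\wedge1)\le\frac{3C_0+2}{j(n)}+2e_n(t),\qquad a'\le t\le b.
\end{equation}
Given the past, with $(\xi(a),\zeta(a))=(x,y)$, draw $(\xi,\xi')$ on $[a,b]$ from a coupling which attains $D_{a,a',b}(x,y)$. Optimal couplings for a bounded continuous cost on Polish spaces can be chosen measurably in the marginals \cite[Corollary 5.22]{Villani}. The path $\xi'$ has the law of $X_a$. Then draw $\zeta$ from the conditional law of $Y|_{[a,b]}$ given $X_a|_{[a,b]}=\xi'$. Given the past, $\xi$ and $\zeta$ have the laws of $X_F^{a,x}$ and $X_{F'}^{a,y}$. By the Markov property, we have a coupling of $X$ and $Y$.

Let $t\in[a',b]$. We have $\E(|\xi'-\zeta|_{a,t}\wedge1)\le e_n(t)$, so $\prob(\|\xi'(r)\|\ge R_j)\le j^{-2}+e_n(t)$ for $r\in[a,a']$. Proposition \ref{prop:memory} gives
$$\E(\|\xi(t)-\xi'(t)\|\wedge1)\le j^{-1}+3jC_0j^{-2}+j^{-2}+e_n(t),$$
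and \eqref{eq:block} follows.

\step{Third step}
Choose $0=r_{n_*}<r_{n_*+1}<\cdots$, tending to infinity, such that the mean of $e_n$ on $[-r,r]$ is at most $1/n$ for $n>n_*$ and $r\ge r_n$. Put $\kappa(t)=n$ for $r_n\le|t|<r_{n+1}$. Since $e_n$ increases with $n$, the function $e(t)=e_{\kappa(t)}(t)$ is negligible.

Choose integers $(n_i)_{i\in\Z}$, tending to infinity with $|i|$, such that
$$n_*\le n_i\le\kappa\bigl((|i|-2)^+\bigr),\qquad|n_{i+1}-n_i|\le1.$$
Define $s_0=0$ and $s_{i+1}=s_i+2n_i$. Then $e_{n_i}\le e$ on $[s_i,s_{i+2}]$. Let the $a_i$ be independent and uniform on $\{s_i,\dots,s_i+n_i-1\}$, and let $a_i'=a_i+n_i/j(n_i)$. We have $n_i\le a_{i+1}-a_i\le3n_i$ and $a_i'<s_{i+1}$. Hence a given $t\in[s_i,s_{i+1})$ belongs to $[a_{i-1}',a_i]$ or to $[a_i',a_{i+1}]$, except on the event $\{a_i\le t<a_i'\}$. This event has probability at most $2/j(n_i)$.

Fix $k$. For each of the finitely many values of $(a_i)_{|i|\le k}$, start from the independent coupling on $(-\infty,a_{-k}]$, apply the second step on each block $[a_i,a_{i+1}]$ with $n=n_i$, and continue independently after $a_k$. Averaging over $(a_i)$, we obtain a coupling on $\R$ such that, for $|i|<k$ and $t\in[s_i,s_{i+1})$,
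\begin{equation}\label{eq:final}
\E(\|\xi(t)-\zeta(t)\|\wedge1)\le\frac{3C_0+4}{j(n_{i-1})\wedge j(n_i)}+2e(t).
\end{equation}
The couplings of two given laws on $C(\R,\h)$ form a weakly compact set. A limit point as $k\to\infty$ satisfies \eqref{eq:final} for all $t$. The right hand side of \eqref{eq:final} is negligible.
\end{proof}

\section{Pseudo almost automorphic solutions without smallness assumptions}\label{sec:main}

We first deal with the equations in the hull.

\begin{proposition}\label{prop:limit}
Let $F$ be stabilizable.
\begin{enumerate}[\rm(a)]
\item For each $\widehat F\in\Hull(F)$, all bounded solutions to $(E_{\widehat F})$ have the same law.
\item If $(E_F)$ has solutions $X_n$ on $[-n,\infty)$ which are bounded in probability uniformly in $n$ and $t$, then it has a bounded solution $X$, and $X_n(t)\to X(t)$ in law for each $t$.
\item Assume that $(E_F)$ has a bounded solution $X$. Then so does $(E_{\widehat F})$ for each $\widehat F\in\Hull(F)$. Its law $\Pi(\widehat F)$ is the limit of $\law X(\tau_n+\cdot)$ whenever $F^{\tau_n}\to\widehat F$, and $\Pi$ is continuous on $\Hull(F)$.
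\end{enumerate}
\end{proposition}

\begin{proof}
The Kantorovich distance for the cost $\|x-y\|\wedge1$ is complete and metrizes weak convergence. Apply Proposition \ref{prop:memory} with $a'=b=t$ and $a=t-\ell(R,\eps)$, taking $R$ large and $\eps$ small. It shows that two bounded solutions have the same law at time $t$, which gives (a). It also shows that $(\law X_n(t))_n$ is a Cauchy sequence. By the Feller property, the limits form an entrance law, which gives (b).

For (c), let $F^{\tau_n}\to\widehat F$. We show that $(X(\tau_n+t))_n$ is tight for each $t$. Given $\eps>0$, choose $R$ with $\sup_s\prob(\|X(s)\|\ge R)\le\eps$, then $T$ in ({\bf St}) with $Re^{-cT}\le\eps^2$. Put $s_n=\tau_n+t-T$. For $\|x\|\le R$, there is a control with $\|u\|_*\le\Lambda R$ such that
$$\prob\bigl(\|X^{s_n,x}(s_n+T)-X^{s_n,0,u}(s_n+T)\|>\eps\bigr)\le\eps.$$
By continuous dependence, $X^{s_n,0}(s_n+T)$ converges in law. By \eqref{eq:girs}, applied to indicators, there is a compact set $\KK$ such that $\prob(X^{s_n,0,u}(s_n+T)\notin\KK)\le\eps$ for all $n$ and all these controls. Thus $X(\tau_n+t)$ lies within distance $\eps$ of $\KK$ with probability at least $1-3\eps$. Since $\h$ is complete and $\eps$ is arbitrary, this proves tightness.

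Every subsequence now has a further subsequence along which $X(\tau_n-k)$ converges in law for all integers $k\ge0$. By continuous dependence, $X(\tau_n+\cdot)$ then converges in law to a bounded solution to $(E_{\widehat F})$. By (a), the whole sequence converges.

Finally, let $\widehat F_k\to\widehat F$. Choose $\tau_k$ such that $F^{\tau_k}$ and $\law X(\tau_k+\cdot)$ are within $1/k$ of $\widehat F_k$ and $\Pi(\widehat F_k)$, respectively. Then $F^{\tau_k}\to\widehat F$, so $\Pi(\widehat F_k)\to\Pi(\widehat F)$.
\end{proof}

In the next two theorems, we assume that:
\begin{enumerate}[\rm(i)]
\item $\mu$ satisfies ({\bf M});
\item $F=(f,g)$ satisfies \eqref{eq:lip} for some $K$;
\item $F=F_1+F_2$, where $F_1(\cdot,x)$ is almost automorphic and $F_2(\cdot,x)$ is $\mu$-ergodic for each $x\in\h$.
\end{enumerate}

\begin{theorem}\label{theo:main}
{\bf(Weighted pseudo almost automorphy of bounded solutions)}
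Assume {\rm(i)--(iii)}, and one of the following conditions.
\begin{enumerate}[\rm(a)]
\item $F$ is stabilizable. This holds under {\rm({\bf D})}, and under {\rm({\bf N})} if $S$ is compact.
\item $S$ is compact and $F_1$ is stabilizable, for instance because $F_1$ satisfies {\rm({\bf N})}.
\end{enumerate}
Then every bounded solution $X$ to \eqref{eq:SDE} is $\mu$-pseudo almost automorphic in distribution, on an extension of its probability space. More precisely, $(E_{F_1})$ has a bounded solution, which is unique in law and almost automorphic in distribution, and there is a process $Y$ with this law such that
$$\lim_{r\to\infty}\frac1{\mu([-r,r])}\int_{[-r,r]}\E\bigl(\|X(t)-Y(t)\|\wedge1\bigr)\,d\mu(t)=0.$$
If $p>0$ and $(\|X(t)\|^p)_{t\in\R}$ is uniformly integrable, then $X=Y+(X-Y)$ is $\mu$-pseudo almost automorphic in $p$-distribution. In case {\rm(a)}, $X$ is unique in law.
\end{theorem}

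\begin{proof}
By Lemma \ref{lem:hull}, $F^{\tau_n}\to F_1$ for some sequence $(\tau_n)$. Along a subsequence, $X(\tau_n+\cdot)$ converges in law to a bounded solution $Y$ to $(E_{F_1})$. In case (a), this is Proposition \ref{prop:limit}. In case (b), it follows from continuous dependence, because $(X(t))_t$ is tight.

We apply Proposition \ref{prop:limit} to $F$ in case (a), and to $F_1$ in case (b). In both cases $Y$ is unique in law, and $\Pi$ is defined and continuous on $\Hull(F_1)$. By uniqueness, $\law Y(\tau+\cdot)=\Pi(F_1^\tau)$. This is an almost automorphic function of $\tau$, by Lemma \ref{lem:hull}. In particular, $(Y(t))_t$ is tight, by Prokhorov's theorem.

We now apply Proposition \ref{prop:coupling}. In case (a) we take $F'=F_1$, and in case (b) we exchange the roles of $(F,X)$ and $(F_1,Y)$. By disintegration, the coupling is realized on the product of the probability space of $X$ with $[0,1]$. The process $Z=X-Y$ is continuous and $\E(\|Z\|\wedge1)$ is negligible.

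Assume that $(\|X(t)\|^p)_t$ is uniformly integrable. Each $Y(t)$ is a limit in law of variables $X(t_n)$, so $(\|Y(t)\|^p)_t$ and $(\|Z(t)\|^p)_t$ are uniformly integrable too. Hence $Z$ is bounded and continuous in $L^p$, and for each $\eps>0$,
$$\E\|Z(t)\|^p\le\eps+C_\eps\E(\|Z(t)\|\wedge1),\qquad t\in\R.$$
Thus $Z$ is $\mu$-ergodic in $L^p$. The last assertion is Proposition \ref{prop:limit}(a).
\end{proof}

\begin{remark}
If each $F_1(\cdot,x)$ is almost periodic, then $\tau\mapsto F_1^\tau$ is almost periodic and $\Hull(F_1)$ is compact. As $\Pi$ is continuous, $Y$ is then almost periodic in distribution.
\end{remark}

\begin{theorem}\label{theo:exist}
{\bf(Existence of a weighted pseudo almost automorphic solution)}
Assume {\rm(i)--(iii)}, that $F$ is stabilizable, and one of the following conditions.
\begin{enumerate}[\rm(a)]
\item $S$ is exponentially stable, and $\sup_t\|F(t,x)\|=o(\|x\|)$ as $\|x\|\to\infty$.
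\item $\|S(t)\|\le e^{-\delta t}$, and
$\displaystyle\limsup_{\|x\|\to\infty}\sup_t\frac{2\langle f(t,x),x\rangle+\|g(t,x)\|^2}{\|x\|^2}<2\delta$.
\item Condition {\rm({\bf D})} holds with $\lambda=0$.
\end{enumerate}
Then \eqref{eq:SDE} has a bounded solution $X$, unique in law, and $X$ is $\mu$-pseudo almost automorphic in $2$-distribution. In case {\rm(a)}, this holds in $p$-distribution for all $p$. In case {\rm(c)}, $X$ exists on any given stochastic basis, and $Y$ can be taken to be the bounded solution to $(E_{F_1})$ driven by the same Wiener process.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:limit}(b) and Theorem \ref{theo:main}, the first two assertions follow if $X^{s,0}(t)$ is bounded in $L^p$, uniformly in $s\le t$, for some $p>2$, and for all $p$ in case (a).

In case (a), Burkholder's inequality and exponential stability give, for $p\ge2$,
$$\|X^{s,0}(t)\|_{L^p}\le C_p\sup_{s\le r\le t}\|F(r,X^{s,0}(r))\|_{L^p},$$
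with $C_p$ independent of $s$ and $t$. As $\|F(r,x)\|\le\|x\|/(2C_p)+C$, the bound follows.

In case (c), It\^o's formula, justified as in Proposition \ref{prop:stab}, gives
\begin{equation}\label{eq:contr}
\|X^{s,x}(t)-X^{s,y}(t)\|_{L^2}\le e^{-2c(t-s)}\|x-y\|.
\end{equation}
Hence $\|X^{s,x}(s+1)\|_{L^2}\le\gamma\|x\|+C$ with $\gamma<1$. In case (b), It\^o's formula gives this inequality directly. Interpolating with the $L^4$ bound in \eqref{eq:b1}, we get $\|X^{s,x}(s+1)\|_{L^p}\le\gamma'\|x\|+C'$ with $\gamma'<1$, for $p>2$ close to $2$. Iteration gives the bound.

It remains to prove the last assertion. By continuous dependence, $F_1$ also satisfies \eqref{eq:contr}. So $X_F^{s,0}$ and $X_{F_1}^{s,0}$ converge in $L^2$, as $s\to-\infty$, to bounded solutions $X$ and $Y$ on the given basis. With the notations of the first step of Proposition \ref{prop:coupling}, compare both of them with $X_a$ for $a=\lfloor t\rfloor-n$. This gives
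$$\E(\|X(t)-Y(t)\|\wedge1)\le Ce^{-2cn}+e_n(t)$$
for all $n\ge1$. The left hand side is therefore negligible, and we conclude by uniform integrability as before.
\end{proof}

\begin{remark}
In the notations of \cite{BCMRS}, \eqref{eq:small} implies $2K+K^2\operatorname{tr}Q<2\delta$. So the hypotheses of \cite[Theorem 4.4]{BCMRS} fall under case (c). We do not recover the uniform continuity of $X$ in $L^2$ which is stated there, and it can fail. In complex $\ell^2$, with Lebesgue measure as weight, take $Ae_n=(in-1)e_n$, $g=0$ and $f(t)=\sum_n\chi(t-2^n)e^{int}e_n$, where $\chi\ge0$ is a small bump on $[0,1]$. The $n$th coordinate of $X$ is then $e^{int}k(t-2^n)$, for a fixed function $k\not\equiv0$.
\end{remark}

\paragraph{Optimality of the hypotheses}
The weights for which Theorems \ref{theo:main} and \ref{theo:exist} hold are exactly those which satisfy ({\bf M}).

\begin{theorem}\label{theo:nec}
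{\bf(Necessity of the condition on the weight)}
Assume that {\rm({\bf M})} fails. There is a $\mu$-ergodic function $f:\R\to\ell^2$, with arbitrarily small supremum norm, such that the bounded solution to $dX=(-X+f(t))\,dt$ is not $\mu$-pseudo almost automorphic in distribution, on any probability space.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:M}, there are a continuous negligible $h$ with values in $[0,1]$, a number $\eta>0$ and a sequence $r_n\to\infty$ such that the mean of $Jh$ on $[-r_n,r_n]$ is at least $2\eta$. We may assume that $m(r_{n-1}+4)\le\eta\,m(r_n)$. Let $\chi_n:\R\to[0,1]$ be continuous, equal to $1$ on $\{r_{n-1}+3\le|s|\le r_n+1\}$, and zero outside $\{r_{n-1}+2<|s|<r_n+2\}$. Put $f=h\sum_n\chi_ne_n$, where $(e_n)$ is the canonical basis. Then $f$ is continuous and $\|f\|\le h$. The bounded solution is $X(t)=\int_{-\infty}^te^{s-t}f(s)\,ds$, and
$$\langle X(t),e_n\rangle\ge e^{-1}Jh(t)\quad\text{for }r_{n-1}+4\le|t|\le r_n.$$
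Suppose that $X=Y+Z$, with $Y$ almost automorphic in distribution. As $(Y(t))_t$ is tight, $\eps_n=\sup_t\E(|\langle Y(t),e_n\rangle|\wedge1)$ tends to $0$. The mean of $\E(\|Z\|\wedge1)$ on $[-r_n,r_n]$ is at least $\eta/e-\eps_n$, so $Z$ is not $\mu$-ergodic. By linearity, we may multiply $f$ by any positive constant.
\end{proof}

\begin{example}
{\bf(Stabilizability cannot be omitted)}
Let $\h=\R$, let $\mu$ be Lebesgue measure, and let $h(t)=\sin\log(1+t^2)$. Take
$$A=-1,\qquad f(t,x)=\max(-2,\min(x,2))+h'(t),\qquad g(t,x)=e^{-t^2}.$$
The coefficients are bounded and satisfy (ii) and (iii). Condition ({\bf D}) holds with $c=0$, and $g$ never vanishes. The moment bounds in the proof of Theorem \ref{theo:exist}(a) yield bounded solutions, by compactness. We show that no solution is pseudo almost automorphic in distribution.

Let $X$ be a solution, $N(t)=\int_t^\infty e^{-s^2}dW(s)$ and $V=X-h+N$. Then $V'=\psi(V+h-N)$, where $\psi$ is nonincreasing and vanishes on $[-2,2]$. Almost surely $N(t)\to0$, so that $|h-N|\le2$ and $VV'\le0$ for large $t$. Hence $X(t)-h(t)$ converges almost surely to some $\xi$ as $t\to+\infty$. Setting $\phi(t)=\E\arctan X(t)$, we get $\phi(t)-\Phi(h(t))\to0$, where $\Phi(v)=\E\arctan(\xi+v)$ is Lipschitz and strictly increasing. In particular, $\phi(t+\tau)-\phi(t)\to0$ for each $\tau$.

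If $X$ were pseudo almost automorphic in distribution, $\phi$ would be the sum of an almost automorphic function $\phi_1$ and an ergodic one. Then $|\phi_1(\cdot+\tau)-\phi_1|$ would have mean zero on $[0,\infty)$, so $\phi_1$ would be constant, by Remark \ref{rem:vanish}. Thus $|\Phi(h)-\phi_1|$ would have mean zero on $[0,\infty)$. This is impossible, because $\{h\ge1/2\}$ and $\{h\le-1/2\}$ both have positive upper density.
\end{example}

In this example, the almost automorphic part of $g$ is zero. We do not know whether, in Theorem \ref{theo:main}(b), it suffices that the almost automorphic part of $g$ have dense range at each point $(t,x)$, with no uniformity in $t$.

\begin{example}
{\bf(The bounded solution may be independent of the noise)}
Let $\gamma$ be the standard Gaussian density on $\R^2$, and let $(\phi_0,\phi_1,\phi_2)=(1,x_1,x_2)$. The vector fields $V_k=\gamma^{-1}\nabla^\perp(\gamma^2\phi_k)$ belong to the Schwartz class. They span $\R^2$ at each point, since $V_k-\phi_kV_0=\gamma\nabla^\perp\phi_k$. So the It\^o form of the Stratonovich equation
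$$dX=\sum_{k=0}^2V_k(X)\circ dW_k$$
satisfies (ii), (iii) and ({\bf N}), with $A=0$. As $\operatorname{div}(\gamma V_k)=0$, its flow almost surely preserves $\gamma\,dx$ \cite[Section 4.3]{Kunita}. Hence a bounded solution exists and, by uniqueness, every bounded solution has this law at all times. Now $X(s)$ is independent of the increments of $W$ after $s$. So, for $t\ge s$, the conditional law of $X(t)$ given these increments is again $\gamma\,dx$. Letting $s\to-\infty$, we see that $X(t)$ is independent of all the increments of $W$. Weak solutions are therefore unavoidable in Theorem \ref{theo:main}.
\end{example}

\end{document}
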